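# Optimal lower semicontinuity of bulk energies in SBD and GBD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebobisse proved that symmetric quasiconvex integrals are lower semicontinuous in SBD when the variations of the jump parts converge to a singular measure. We remove this hypothesis and determine the optimal lower bound, for convergence in measure in the larger space GBD. This gives the analogue for symmetric gradients of Kristensen's SBV theorem. We also compute the relaxation of Barenblatt's cohesive energy in linearised elasticity. The main tool replaces a GBD map with a small crack by a BD map, at an arbitrarily small relative cost. It also shows that GBD maps are approximately differentiable almost everywhere.

## 1. Introduction

Throughout, $n\ge2$, $\Omega\subset\mathbb R^n$ is bounded and open, $Y=(0,1)^n$, and $\mathcal H=\mathcal H^{n-1}$. The space $\mathbb M$ of symmetric matrices carries the **nuclear norm** $|A|$, the sum of the absolute values of the eigenvalues. Thus $|a\odot b|=|a||b|$. Total variations refer to this norm. A continuous function $g$ is *symmetric quasiconvex* if $g(A)\le\int_Yg(A+e(\varphi))$ for all $A\in\mathbb M$ and $\varphi\in C_c^\infty(Y;\mathbb R^n)$, where $e(\varphi)$ is the symmetric gradient.

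### Known results

Ebobisse [E] proved that
$$\int_\Omega f(x,e(u))\,dx\le\liminf_h\int_\Omega f(x,e(u_h))\,dx\tag{1}$$
for coercive symmetric quasiconvex integrands with growth $p>1$. He assumed that $u_h,u\in SBD(\Omega)$, that $u_h\to u$ in $L^1$, and that $|E^ju_h|$ converges weakly* to a measure singular with respect to $\mathcal L^n$. The strongest related results known to me are the following.

* For full gradients in SBV, Ambrosio [Am] assumed $\sup_h\mathcal H(J_{u_h})<\infty$. Kristensen [K] weakened this to
$$\sup_h\int_{J_{u_h}}\theta(|[u_h]|)\,d\mathcal H<\infty,\qquad\theta\text{ nondecreasing},\quad\lim_{t\downarrow0}\frac{\theta(t)}t=\infty,\tag{2}$$
with $\theta$ concave.
* For symmetric gradients, the relaxation theorem of Friedrich, Perugini and Solombrino [FPS1] gives (1) in $GSBD^p$, $p>1$, when $\sup_h\mathcal H(J_{u_h})<\infty$. It rests on the Korn inequality of Cagnetti, Chambolle and Scardia [CCS].
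* Functionals with linear growth in BD are treated in [BFT, R, KR, DD2].
* Dal Maso and Donati [DD1] constructed the Cantor part of a GBD map, with cohesive fracture in view. They record approximate differentiability in GBD as an open question.

Condition (2) bounds neither the area of the jump set nor $|Eu_h|(\Omega)$, and the truncations used in SBV do not preserve control of symmetric gradients. So these results do not give (1) under (2).

### New results

For $u\in GBD(\Omega)$ (see Section 2) and $\delta>0$, put
$$\sigma_u^\delta=|E^cu|+\min\{|[u]|,\delta\}\,\mathcal H\llcorner J_u .$$
We say that $(u_h)$ has **microcrack density** $\rho$ if, for each $k\in\mathbb N$, the measures $\sigma_{u_h}^{1/k}$ converge to a Radon measure $\sigma_k$ in duality with $C_c(\Omega)$, and
$$\rho=\inf_k\frac{d\sigma_k}{d\mathcal L^n}.$$
If the measures $\sigma^1_{u_h}$ are locally uniformly bounded, some subsequence has a microcrack density.

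For continuous $g:\mathbb M\to[0,\infty)$ and $L\ge0$, let $g_L$ be the largest $L$-Lipschitz symmetric quasiconvex function below $g$. Define
$$\mathcal Rg(A,t)=\sup_{L\ge0}\big(g_L(A)-Lt\big),\qquad t\ge0 .$$
This function is nonnegative and nonincreasing in $t$. Other variables of an integrand are treated as parameters.

**Theorem 1.**

(i) *Let $u_h,u\in GBD(\Omega)$ with $u_h\to u$ in measure. Suppose that $(e(u_h))$ is equi-integrable and that $(u_h)$ has microcrack density $\rho$. Then every Carathéodory integrand $f:\Omega\times(\mathbb R^n\times\mathbb M)\to[0,\infty)$ satisfies*
$$\int_\Omega\mathcal Rf(x,u,e(u),\rho)\,dx\le\liminf_h\int_\Omega f(x,u_h,e(u_h))\,dx .$$

(ii) *This bound is optimal. Suppose that $f=f(x,A)\ge\Phi(|A|)$, where $\Phi(t)/t\to\infty$ as $t\to\infty$, and that $\sup_{|A|\le M}f(\cdot,A)\in L^1(\Omega)$ for all $M$. For every $u\in GBD(\Omega)$ and $0\le\rho\in L^1(\Omega)$ there is a sequence as in (i), with microcrack density at most $\rho$, such that $u_h-u\in SBV$, $\|u_h-u\|_1\to0$, and*
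$$\int_\Omega f(x,e(u_h))\,dx\to\int_\Omega\mathcal Rf(x,e(u),\rho)\,dx .$$

**Corollary 2.** *Let $1\le p<\infty$. Let $f\ge0$ be Carathéodory and symmetric quasiconvex in $A$, with $f(x,s,A)\le b(x,s)(1+|A|^p)$ for some finite function $b$. Let $u_h,u\in GBD(\Omega)$ with $u_h\to u$ in measure. Suppose that $(e(u_h))$ is bounded in $L^p$, and equi-integrable if $p=1$. Then*
$$\int_\Omega f(x,u,e(u))\,dx\le\liminf_h\int_\Omega f(x,u_h,e(u_h))\,dx$$
*in each of the following cases:*

* (a) *the microcrack density is zero;*
* (b) *$u_h\in SBD(\Omega)$ and $|E^ju_h|$ converges weakly\* to a singular measure;*
* (c) *$u_h\in GSBD(\Omega)$ and (2) holds.*

Case (b) contains Ebobisse's theorem. Case (c) is the analogue of Kristensen's theorem, and $\theta\equiv1$ recovers the known $GSBD^p$ result. For $g=|\cdot|^p$, Lemma 10 and Jensen's inequality give $\mathcal Rg(A,t)=(|A|-t)_+^p$. Hence, by Theorem 1(ii), no nonzero bound on the density can replace (a).

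The next theorem treats the case where the slope in (2) is finite. It allows bounded $\theta$, as in the Barenblatt and Dugdale models. For related formulas in BV, see [BBB, BC].

**Theorem 3.** *Let $f:\mathbb M\to[0,\infty)$ be continuous, with $f(A)/|A|\to\infty$ as $|A|\to\infty$. Let $\theta:[0,\infty)\to[0,\infty)$ be concave, with $\theta(0)=0$ and $\ell=\lim_{t\downarrow0}\theta(t)/t>0$. Set*
$$\mathcal F(u)=\int_\Omega f(e(u))\,dx+\int_{J_u}\theta(|[u]|)\,d\mathcal H$$
*on $GSBD(\Omega)$, and $\mathcal F=\infty$ on all other measurable maps. If $\ell<\infty$, the lower semicontinuous envelope of $\mathcal F$ for convergence in measure is*
$$\overline{\mathcal F}(u)=\int_\Omega f_\ell(e(u))\,dx+\ell\,|E^cu|(\Omega)+\int_{J_u}\theta(|[u]|)\,d\mathcal H$$
*on $GBD(\Omega)$, and $\infty$ elsewhere. If $\ell=\infty$ and $f$ is symmetric quasiconvex with $c|A|^p-C\le f(A)\le C(1+|A|^p)$, where $c>0$ and $p>1$, then $\mathcal F$ is lower semicontinuous.*

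Both theorems rest on the following result. A **$\gamma$-set** is a union of at most countably many open balls whose radii satisfy $\sum_kr_k^{n-1}\le\gamma$.

**Theorem 4.** *For every $\varepsilon>0$ there is $K=K(n,\varepsilon)\ge1$ with the following property. Let $B$ be a ball of radius $R$, let $u\in GBD(B)$, and let $\Gamma\subset B$ be a Borel set with*
$$\mathcal H(\Gamma)<\gamma\le R^{n-1}/K,\qquad|Eu|(B\setminus\Gamma)<\infty .$$
*Then there are a $K\gamma$-set $\omega\supset\Gamma$ with $|\omega|\le|B|/2$, and a map $v\in BD(B)$, such that*
$$v=u\ \text{ and }\ Ev=Eu\ \text{ on }B\setminus\omega,\qquad|Ev|(B\cap\omega)\le\varepsilon\,|Eu|(B\setminus\Gamma).$$

In contrast with [CCS], here $u$ may have a Cantor part and a jump set of infinite area.

**Corollary 5.** *Every $u\in GBD(\Omega)$ is approximately differentiable almost everywhere. Moreover, $dE^cu/d|E^cu|$ has the form $a\odot b$ at $|E^cu|$-almost every point.*

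## 2. Results used from the literature

**GBD** [DM, DD1]. A measurable map $u:\Omega\to\mathbb R^n$ belongs to $GBD(\Omega)$ if there is a finite measure $\lambda$ such that $|D_\xi\tau(u\cdot\xi)|\le\lambda$ for all unit vectors $\xi$ and all $\tau\in C^1(\mathbb R)$ with $|\tau|\le\frac12$ and $0\le\tau'\le1$. This is a vector space containing BD.

Such a map has an approximate symmetric gradient $e(u)\in L^1$, a countably rectifiable jump set $J_u$ with normal $\nu_u$, and a Cantor part $E^cu$. The Cantor part is a finite singular $\mathbb M$-valued measure that vanishes on sets of finite $\mathcal H$-measure. It is zero exactly when $u\in GSBD$. The set $J_u^\delta=\{|[u]|\ge\delta\}$ has finite $\mathcal H$-measure, and $[u]$ is integrable on $J_u\setminus J_u^\delta$. We write
$$Eu=e(u)\mathcal L^n+E^cu+E^ju,\qquad E^ju=[u]\odot\nu_u\,\mathcal H\llcorner J_u .$$
Each part is linear in $u$. The variation $|Eu|$ may be infinite, and $Eu$ is defined on the Borel sets where it is finite.

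For a unit vector $\xi$ and $y\in\xi^\perp$, put $X^\xi_y=\{t:y+t\xi\in X\}$ and $u^\xi_y(t)=u(y+t\xi)\cdot\xi$. Almost every slice is in $BV_{\rm loc}$, and in $SBV_{\rm loc}$ if $u\in GSBD$. Its approximate derivative is $e(u)\xi\cdot\xi$, and its jumps have size $|[u]\cdot\xi|$. If $|Eu|(X)<\infty$, then
$$Eu(X)\xi\cdot\xi=\int_{\xi^\perp}Du^\xi_y(X^\xi_y)\,dy,\qquad\int_{\xi^\perp}|Du^\xi_y|(X^\xi_y)\,dy\le|Eu|(X).\tag{3}$$
In the definition of GBD one may take $\lambda=|e(u)|\mathcal L^n+\sigma^1_u$.

**BD.** On a ball $B$ we use the Poincaré inequality modulo rigid motions (affine maps $a$ with $e(a)=0$) and the compact embedding $BD\subset L^1$ [T]. The two conclusions of Corollary 5 are known for BD maps, by [ACD] and [DR] respectively.

Let $F\ge0$ be Lipschitz and symmetric quasiconvex. Put $F^\#(A)=\limsup_{s\to\infty}F(sA)/s$. For a measure $\mu=\mu^a\mathcal L^n+\mu^s$, put $F(\mu)=F(\mu^a)\mathcal L^n+F^\#(d\mu^s/d|\mu^s|)|\mu^s|$. If $(v_h)$ is bounded in $BD(B)$ and $v_h\to v$ in $L^1$, then
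$$F(Ev)(B)\le\liminf_hF(Ev_h)(B).\tag{4}$$
This is Rindler's theorem [R] in the form of [KR, Theorem 1.3], applied to $F+\varepsilon|\cdot|$ with $\varepsilon\downarrow0$.

We also use standard facts on Young measures and equi-integrability [FL].

## 3. Proof of Theorem 4

In this section, $c$ and $C$ depend only on $n$. The first lemma is a variant of the Korn–Poincaré inequalities of [CCF, CC].

**Lemma 6.** *There is $\eta_0(n)>0$ with the following property. Let $D$ be an open convex set of diameter at most $4r$ containing a ball of radius $r$. Let $U$ be a $\gamma$-set with $0\le\gamma\le\eta_0r^{n-1}$. Let $w:D\to\mathbb R^n$ be measurable. Suppose that for every $\xi$ almost all slices of $w$ are in $BV_{\rm loc}$, and*
$$\int_{\xi^\perp}|Dw^\xi_y|\big((D\setminus U)^\xi_y\big)\,dy\le m .$$
*Then there are a rigid motion $a$ and a set $S\subset D$ with $|S|\le Cr\gamma$ and $\int_{D\setminus S}|w-a|\le Crm$.*

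*Proof.* By scaling and translation, assume $r=1$ and $B(0,1)\subset D$. Let $Z$ be the set of pairs $(x,x')\in D^2$ whose segment meets $U$. Put $g(x,x')=|(w(x')-w(x))\cdot(x'-x)|$ off $Z$, and $g=0$ on $Z$.

Write $x'=x+t\xi$, fix $(t,\xi)$, and let $y$ be the projection of $x$ on $\xi^\perp$. If $(x,x')\in Z$, then $y$ lies in the projection of $U$, which has measure at most $C\gamma$. Moreover, $g(x,x')\le t|Dw^\xi_y|((D\setminus U)^\xi_y)$ for almost every $x$. Integrating in $x,t,\xi$ gives
$$|Z|\le C\gamma,\qquad\iint_{D^2}g\le Cm .$$

Choose $x_0,\dots,x_n$ independently and uniformly in the balls of radius $c$ around $0,e_1/2,\dots,e_n/2$. Here $c$ is so small that the matrix with columns $x_j-x_0$ always has inverse bounded by $C$. Put $S=\bigcup_j\{x:(x_j,x)\in Z\}$. If $\eta_0$ is small, Markov's inequality gives a choice for which no pair $(x_i,x_j)$ with $i\ne j$ lies in $Z$, and
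$$|S|\le C\gamma,\qquad\sum_{i<j}g(x_i,x_j)+\sum_j\int_Dg(x_j,x)\,dx\le Cm .$$

Let $q$ be the affine map with $q(x_j)=w(x_j)$. Then $|e(q)(x_i-x_j)\cdot(x_i-x_j)|\le Cm$, so $|e(q)|\le Cm$ by polarisation. The rigid motion $a(x)=q(x)-e(q)x$ therefore satisfies $|w(x_j)-a(x_j)|\le Cm$. For $x\in D\setminus S$ it follows that
$$|(w-a)(x)\cdot(x-x_j)|\le g(x_j,x)+Cm,\qquad j=0,\dots,n .$$
Taking differences controls $(w-a)(x)\cdot(x_j-x_0)$ for every $j$. Hence $|(w-a)(x)|\le C\sum_jg(x_j,x)+Cm$, and integration finishes the proof. ∎

Next we fill the holes by a Whitney extension from a level set of a maximal function, in the spirit of Lipschitz truncation [AF].

**Lemma 7.** *There are $K_0,C_0\ge1$, depending only on $n$, with the following property. Let $B$ have radius $R$ and let $u\in GBD(B)$. Let $U$ be a $\gamma$-set with $K_0\gamma\le R^{n-1}$ and $|Eu|(B\setminus U)<\infty$. Then there are a $K_0\gamma$-set $U'\supset U$ with $|U'|\le|B|/2$, and $v\in BD(B)$, such that $v=u$ and $Ev=Eu$ on $B\setminus U'$, and*
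$$|Ev|(B\cap U')\le C_0|Eu|\big(B\cap(U'\setminus U)\big).$$

*Proof.* **Step 1: covering.** Write $U=\bigcup_kB(z_k,s_k)$ and $\beta=\sum_ks_k^{n-1}\delta_{z_k}$. Let $\eta=\eta(n)\le14^{1-n}$ be small, as specified below. The set
$$H=\{x:\ \beta(B(x,r))>\eta r^{n-1}\text{ for some }r>0\}$$
is open and contains $U$. By the $5r$-covering lemma it lies in a $(5^{n-1}\gamma/\eta)$-set $U'$. With $K_0=10^{n-1}/\eta$, this is an $(R/2)^{n-1}$-set, so $|U'|\le2^{-n}|B|$.

Put $O=B\cap H$, $G=B\setminus H\neq\emptyset$ and $d=\operatorname{dist}(\cdot,G)$. The same covering lemma gives balls $B_i=B(x_i,r_i)$, with $x_i\in O$ and $r_i=d(x_i)/10\le R/5$, such that the balls $\frac1{10}B_i$ are disjoint and the balls $\frac12B_i$ cover $O$.

On $3B_i$ we have $7r_i\le d\le13r_i$. Hence $3B_i\cap B\subset O$, and $3B_i$ meets at most $C$ balls $3B_j$, all of comparable radius. Only finitely many radii exceed any given positive number. Normalising cut-off functions gives $0\le\varphi_i\in C^\infty(B)$, with support in $B_i$, such that $\sum_i\varphi_i=1_O$ and $|\nabla\varphi_i|\le C/r_i$.

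**Step 2: local rigid motions.** Let $U_i$ be the union of the balls $B(z_k,s_k)$ that meet $2B_i$, and let $\gamma_i$ be the sum of the corresponding $s_k^{n-1}$. Pick $z\in G$ with $|z-x_i|<11r_i$. For each of these balls,
$$s_k^{n-1}\le\beta\big(B(z,13r_i+s_k)\big)\le\eta(13r_i+s_k)^{n-1}.$$
Thus $s_k\le r_i$ and $z_k\in3B_i\subset B(z,14r_i)$. Consequently
$$\gamma_i\le\eta(14r_i)^{n-1},\qquad\sum_i\gamma_i\le C\gamma .\tag{5}$$

The convex set $D_i=2B_i\cap B$ contains a ball of radius $r_i$. Put $m_i=|Eu|(D_i\setminus U)$, so that $\sum_im_i\le C|Eu|(O\setminus U)$. For small $\eta$, Lemma 6 and (3) give rigid motions $a_i$ and sets $S_i$ with
$$|S_i|\le Cr_i\gamma_i\le C\eta r_i^n,\qquad\int_{D_i\setminus S_i}|u-a_i|\le Cr_im_i .\tag{6}$$

Suppose $B_i\cap B_j\cap B\ne\emptyset$. Then $|D_i\cap D_j|\ge cr_j^n$. We fix $\eta$ so small that at least half of this intersection lies outside $S_i\cup S_j$. The supremum of the modulus of an affine map on $2B_j$ is controlled by its mean on any subset of measure at least $cr_j^n/2$. So (6) gives
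$$\sup_{B_j}|a_i-a_j|\le Cr_j^{1-n}(m_i+m_j).$$

Define $v=u$ on $G$ and $v=\sum_i\varphi_ia_i$ on $O$. Then $v$ is smooth in $O$, and $e(v)=\sum_i\nabla\varphi_i\odot(a_i-a_j)$ on $B_j\cap B$. Therefore
$$\int_O|e(v)|\,dx\le C|Eu|(O\setminus U).\tag{7}$$

**Step 3: no strain is created on $G$.** Fix $\xi$. On each line in direction $\xi$,
$$v^\xi_y-u^\xi_y=\sum_i\big(\varphi_i(a_i-u)\big)^\xi_y .\tag{8}$$
We claim that for almost every $y$ this series converges in $BV_{\rm loc}(B^\xi_y)$. A compact subset of $B$ meets only finitely many $B_i$ with $2B_i\not\subset B$. So it suffices to consider indices with $D_i=2B_i$.

Call $y$ *bad for $i$* if its line meets $U_i$, or meets $S_i$ in length greater than $r_i$. By (6), these $y$ form a set of measure at most $C\gamma_i$. By (5) and the Borel–Cantelli lemma, almost every $y$ is bad for only finitely many $i$. Put
$$b_i(y)=|Du^\xi_y|\big((D_i\setminus U)^\xi_y\big)+\frac1{r_i}\int_{(D_i\setminus S_i)^\xi_y}|(u-a_i)^\xi_y|\,dt .$$
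By (3) and (6), $\int b_i\,dy\le Cm_i$. Hence $\sum_ib_i(y)<\infty$ for almost every $y$.

Suppose that the line meets $B_i$ and that $y$ is not bad for $i$. The chord $(D_i)^\xi_y$ has length between $2r_i$ and $4r_i$, avoids $U$, and has length at least $r_i$ outside $S_i$. Since $(a_i)^\xi_y$ is constant, both the variation and the essential supremum of $|(u-a_i)^\xi_y|$ on the chord are at most $b_i(y)$, as is the variation of $(u-a_i)^\xi_y$ itself. The $i$-th term of (8) thus has BV norm at most $C(1+R)b_i(y)$. This proves the claim.

The derivative of each term of (8) is concentrated on $O^\xi_y$. Thus $v^\xi_y\in BV_{\rm loc}$, and $Dv^\xi_y=Du^\xi_y$ on $G^\xi_y$. In particular,
$$\int_{\xi^\perp}|Dv^\xi_y|(B^\xi_y)\,dy\le|Eu|(G)+\int_O|e(v)|\,dx<\infty .$$
Lemma 6 with $D=B$ and no holes shows that $v\in L^1(B)$. Fubini's theorem and (3) now give, in the sense of distributions,
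$$Ev=Eu\llcorner G+e(v)\mathcal L^n\llcorner O .$$
Together with (7), this proves the lemma. ∎

The cost in Lemma 7 involves only the layer $U'\setminus U$. De Giorgi's averaging argument therefore makes it small.

*Proof of Theorem 4.* By the definition of Hausdorff measure, $\Gamma$ lies in a $C_1\gamma$-set $U_0$, where $C_1=C_1(n)\ge1$. Take an integer $N\ge C_0/\varepsilon$ and put $K=C_1K_0^N$. For $j=0,\dots,N-1$, apply Lemma 7 to the original map $u$ and the set $U_j$. This gives a set $U_{j+1}\supset U_j$ and a map $v_j$.

The layers $B\cap(U_{j+1}\setminus U_j)$ are disjoint subsets of $B\setminus\Gamma$. One of them therefore has $|Eu|$-measure at most $|Eu|(B\setminus\Gamma)/N$. For that $j$, take $\omega=U_{j+1}$ and $v=v_j$. ∎

## 4. Cracks of bounded area do not affect the diffuse energy

Call a finite positive measure *diffuse* if it vanishes on Borel sets of finite $\mathcal H$-measure.

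**Lemma 8.** *Let $m,\beta$ be finite positive measures on $\Omega$, with $m$ diffuse. Let $K\ge1$ and $\varepsilon>0$. There are finitely many balls $B_i\Subset\Omega$, with radii $R_i$ and disjoint closures, and numbers $\gamma_i$ with $\beta(\overline B_i)<\gamma_i\le R_i^{n-1}/K$, such that*
$$m\Big(\Omega\setminus\bigcup_i(B_i\setminus\omega_i)\Big)\le\varepsilon$$
*for every choice of $2^{n-1}K\gamma_i$-sets $\omega_i$.*

*Proof.* Put $\lambda=m+\beta+\mathcal L^n\llcorner\Omega$. Choose $0<\tau\le1/K$ with $4^{n-1}\tau K\lambda(\Omega)\le\varepsilon/3$. The set where $\lambda$ has positive upper $(n-1)$-density is $\sigma$-finite for $\mathcal H$ [AFP, Theorem 2.56], so it is $m$-null. Hence there are $r_0>0$ and a Borel set $X\subset\Omega$ with $m(\Omega\setminus X)\le\varepsilon/3$ and
$$\lambda(\overline B(x,r))\le\tau r^{n-1}\qquad\text{for }x\in X,\ r\le4r_0 .$$

By the Vitali–Besicovitch theorem, finitely many disjoint closed balls $\overline B_i\subset\Omega$, centred in $X$ and with radii at most $r_0$, cover $X$ up to $m$-measure $\varepsilon/3$. Put $\gamma_i=\lambda(\overline B_i)$.

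Each ball of $\omega_i$ has radius $s\le2r_0$. If it meets $X$, its $m$-measure is at most $\tau(2s)^{n-1}$. Summing gives $m(X\cap\bigcup_i\omega_i)\le4^{n-1}\tau K\lambda(\Omega)\le\varepsilon/3$. ∎

*Proof of Corollary 5.* Apply Lemma 8 with $m=\mathcal L^n+|E^cu|$, $\beta=\mathcal H\llcorner J^1_u$ and $K=K(n,1)$. Apply Theorem 4 in each ball with $\Gamma=J^1_u\cap B_i$. On $B_i\setminus\omega_i$ we have $u=v_i$ and $Eu=Ev_i$, with $v_i\in BD(B_i)$. Approximate differentiability passes from $v_i$ to $u$ at almost every density point of this set, and the Cantor parts agree on it. So both conclusions hold outside a set of $m$-measure at most $\varepsilon$, for every $\varepsilon>0$. ∎

**Proposition 9.** *Let $F\ge0$ be Lipschitz and symmetric quasiconvex. Let $u_h,u\in GBD(\Omega)$ with $u_h\to u$ in measure. Let $\Gamma_h\subset\Omega$ be Borel sets with $\mathcal H(\Gamma_h)+|Eu_h|(\Omega\setminus\Gamma_h)\le M<\infty$. Then*
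$$F(Eu)(\Omega\setminus J_u)\le\liminf_hF(Eu_h)(\Omega\setminus\Gamma_h).$$

*Proof.* Pass to a subsequence along which the lower limit is a limit and $\mathcal H\llcorner\Gamma_h$ converges weakly* to some $\beta$. Fix $\varepsilon>0$. Apply Lemma 8 with $K=K(n,\varepsilon)$ and $m=\mathcal L^n+F(Eu)\llcorner(\Omega\setminus J_u)$.

For large $h$ we have $\mathcal H(\Gamma_h\cap B_i)<\gamma_i$. Theorem 4 gives sets $\omega_{h,i}$ and maps $v_{h,i}\in BD(B_i)$. If $F\le C_F(1+|\cdot|)$, then
$$F(Ev_{h,i})(B_i)\le F(Eu_h)(B_i\setminus\Gamma_h)+C_F\big(|B_i\cap\omega_{h,i}|+\varepsilon|Eu_h|(B_i\setminus\Gamma_h)\big).\tag{9}$$

Discard the balls of $\omega_{h,i}$ that miss $B_i$. Order the others by decreasing radius, adding empty balls if necessary. Along a subsequence, every centre and every radius converges. The limit balls form a $K\gamma_i$-set $\omega_i$. The balls with index greater than $k$ have total volume at most $CK\gamma_i(K\gamma_i/k)^{1/(n-1)}$, uniformly in $h$. Hence $|\omega_{h,i}\triangle\omega_i|\to0$.

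It follows that $v_{h,i}\to u$ in measure on $B_i\setminus\omega_i$, which has positive measure. By the Poincaré inequality and compactness in BD, there are rigid motions $a_{h,i}$ such that $v_{h,i}-a_{h,i}$ converges in $L^1(B_i)$ along a subsequence. The affine maps $a_{h,i}$ then converge in measure on a set of positive measure, so they converge uniformly on $B_i$. Thus $v_{h,i}\to v_i$ in $L^1(B_i)$, with $v_i\in BD(B_i)$ and $v_i=u$ almost everywhere on $B_i\setminus\omega_i$.

Let $\omega_i'$ be the union of the doubled balls of $\omega_i$. By Borel–Cantelli, almost every line in a given direction meets the closures of only finitely many balls of $\omega_i$. So the slices of $v_i$ and $u$ agree almost everywhere in a neighbourhood of $(B_i\setminus\omega_i')^\xi_y$. By (3), $Ev_i=Eu$ on $B_i\setminus(\omega_i'\cup J_u)$. Now (4) gives
$$F(Eu)\big(B_i\setminus(\omega_i'\cup J_u)\big)\le\liminf_hF(Ev_{h,i})(B_i).$$
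Sum over $i$, and use (9) and Lemma 8 for the sets $\omega'_i$. We obtain
$$F(Eu)(\Omega\setminus J_u)-\varepsilon\le\lim_hF(Eu_h)(\Omega\setminus\Gamma_h)+C_F(1+M)\varepsilon .$$
Let $\varepsilon\downarrow0$. ∎

## 5. The envelope

Put $\mathcal T=C_c^\infty(Y;\mathbb R^n)\times C_c(Y;\mathbb M)$.

**Lemma 10.** *Let $g:\mathbb M\to[0,\infty)$ be continuous, and set*
$$\Psi(A,t)=\inf\Big\{\int_Yg(A+e(\varphi)-P):\ (\varphi,P)\in\mathcal T,\ \int_Y|P|\le t\Big\}.$$

* (a) *$g_L(A)=\inf_{\mathcal T}\int_Y\big(g(A+e(\varphi)-P)+L|P|\big)=\inf_{t\ge0}\big(\Psi(A,t)+Lt\big)$.*
* (b) *$\mathcal Rg(A,t)=\Psi(A,t)$ for $t>0$.*
* (c) *If $g$ is symmetric quasiconvex and $c|A|^p-C\le g(A)\le C(1+|A|^p)$, with $c>0$ and $p\ge1$, then $\mathcal Rg(\cdot,0)=\sup_Lg_L=g$.*

*Proof.* (a) The largest $L$-Lipschitz minorant of $g$ is $\tilde g(A)=\inf_{P\in\mathbb M}(g(A-P)+L|P|)$. By Dacorogna's formula (see [KR, Section 2]), its symmetric quasiconvex envelope is $\inf_\varphi\int_Y\tilde g(A+e(\varphi))$. This envelope is $L$-Lipschitz, so it equals $g_L$. For fixed $\varphi$, continuity allows a nearly optimal $P(y)$ with finitely many values. Approximating it boundedly and almost everywhere by maps in $C_c(Y;\mathbb M)$ gives the first equality. The second is immediate.

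(b) The function $\Psi(A,\cdot)$ is bounded and nonincreasing. Divide $Y$ into $2^n$ equal cubes, and use rescaled copies of one competitor in half of them and of another competitor in the rest. This shows midpoint convexity, hence convexity. By (a), $\mathcal Rg\le\Psi$. Equality at $t>0$ follows by taking $-L$ to be a subgradient of $\Psi(A,\cdot)$ at $t$.

(c) Clearly $\mathcal Rg(\cdot,0)\le g$. If $p=1$, then $g$ is Lipschitz and equality follows. For $p>1$ we use the projection argument of Fonseca and Müller [FM].

By (b), there are $(\varphi_k,P_k)\in\mathcal T$ with $\|P_k\|_1\le1/k$ such that $V_k=e(\varphi_k)-P_k$ satisfies $\int_Yg(A+V_k)\le\mathcal Rg(A,0)+1/k$. The sequence $(V_k)$ is bounded in $L^p$. By the decomposition lemma [FL], along a subsequence there are $M_k\to\infty$ such that $W_k=V_k1_{\{|V_k|\le M_k\}}$ has equi-integrable $p$-th powers. Since $p>1$ and $g\ge0$,
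$$\|W_k-e(\varphi_k)\|_1\to0,\qquad\limsup_k\int_Yg(A+W_k)\le\mathcal Rg(A,0).$$

Let $\Pi$ be the $L^2$-orthogonal projection onto symmetric gradients of periodic maps. At a frequency $\xi\ne0$, its symbol is the orthogonal projection onto $\{a\odot\xi:a\in\mathbb R^n\}$, which is smooth and $0$-homogeneous. So $\Pi$ is bounded on $L^q$ for $1<q<\infty$ and is of weak type $(1,1)$. Therefore
$$W_k-\Pi W_k=(I-\Pi)(W_k-e(\varphi_k))\to0\quad\text{in measure}.$$
Split $W_k$ into a bounded part and a part that is uniformly small in $L^p$. The $L^{2p}$ and $L^p$ bounds for $\Pi$ show that $(|\Pi W_k|^p)$ is equi-integrable. Also $\Pi W_k=e(\psi_k)$ for some periodic $\psi_k\in W^{1,p}$. Continuity, the growth bound and quasiconvexity now give
$$\int_Yg(A+W_k)=\int_Yg(A+e(\psi_k))+o(1)\ge g(A)+o(1).\qquad∎$$

In (a) it suffices to use a countable subset of $\mathcal T$ that is dense in the $C^1\times C^0$ norm. In the definition of $\mathcal R$ it suffices to use rational $L$. Hence all the integrands below are measurable.

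## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1(i).* Pass to a subsequence that realises the lower limit and along which $e(u_h)$ generates a Young measure $(\pi_x)$. Let $F\ge0$ be $1$-Lipschitz and symmetric quasiconvex, so that $F^\#\le|\cdot|$.

Fix a ball $B\Subset\Omega$ and $k\in\mathbb N$, and put $\Gamma_h=B\cap J^{1/k}_{u_h}$. Then
$$\tfrac1k\mathcal H(\Gamma_h)+\big(|E^cu_h|+|E^ju_h|\big)(B\setminus\Gamma_h)=\sigma^{1/k}_{u_h}(B),$$
and the upper limit of the right side is at most $\sigma_k(\overline B)$. Proposition 9 in $B$ and equi-integrability give
$$\int_BF(e(u))\,dx\le\int_B\langle\pi_x,F\rangle\,dx+\sigma_k(\overline B).$$
Differentiate and take the infimum over $k$. For almost every $x$,
$$F(e(u)(x))\le\langle\pi_x,F\rangle+\rho(x).\tag{10}$$

The class of these $F$ is separable for locally uniform convergence, and almost every $\pi_x$ has a finite first moment. So (10) holds for all $F$ outside a single null set.

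At any other point $x$, let $g=f(x,u(x),\cdot)$ and take $F=g_L/L$. This gives $g_L(e(u)(x))-L\rho(x)\le\langle\pi_x,g\rangle$, which is also trivially true for $L=0$. Hence
$$\mathcal Rf(x,u(x),e(u)(x),\rho(x))\le\langle\pi_x,f(x,u(x),\cdot)\rangle .$$
The pairs $(u_h,e(u_h))$ generate $\delta_{u(x)}\otimes\pi_x$. Integrate and apply the lower semicontinuity theorem for Young measures. ∎

*Proof of Corollary 2.* In case (a), apply Theorem 1(i) and Lemma 10(c) to $f+\varepsilon|A|^p$, and let $\varepsilon\downarrow0$.

In case (b), we have $\sigma^\delta_{u_h}\le|E^ju_h|$. In case (c), we have
$$\min\{t,\delta\}\le\kappa_\delta\theta(t),\qquad\kappa_\delta=\sup_{0<s\le\delta}\frac s{\theta(s)}\to0\quad\text{as }\delta\downarrow0 .$$
In either case every subsequence has a further subsequence with microcrack density zero, so (a) applies. ∎

**Lemma 11.** *Let $f:\Omega\times\mathbb M\to[0,\infty)$ be Carathéodory, with $\sup_{|A|\le M}f(\cdot,A)\in L^1$ for all $M$. Let $A\in L^1(\Omega;\mathbb M)$ and $0\le\rho\in L^1(\Omega)$. There are $z_h\in SBV(\Omega;\mathbb R^n)$ with $z_h\to0$ in $L^1$ such that*
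$$\limsup_h\int_\Omega f(x,A+e(z_h))\le\int_\Omega\mathcal Rf(x,A,\rho),\qquad\limsup_h\int_\Omega\psi\,d|E^jz_h|\le\int_\Omega\psi\rho$$
*for every Lipschitz function $\psi\ge0$ on $\overline\Omega$.*

*Proof.* We may assume that $\int\mathcal Rf(x,A,\rho)<\infty$. Fix $\varepsilon>0$. Let $\mathcal K$ be the set of $1$-Lipschitz functions $\overline\Omega\to[0,1]$, which is compact in the uniform norm.

**Step 1.** We adapt Alberti's construction [Al]. We claim that for every $P\in L^1(\Omega;\mathbb M)$ there is $\zeta\in SBV$ with
$$e(\zeta)=P,\qquad\|\zeta\|_1\le\varepsilon,\qquad\int\psi\,d|E^j\zeta|\le\int\psi|P|+\varepsilon\quad\text{for all }\psi\in\mathcal K.\tag{11}$$
Let $Q\Subset\Omega$ be a cube and $P_0=\sum_k\lambda_k\xi_k\otimes\xi_k$, with $(\xi_k)$ orthonormal. Writing $\{\cdot\}$ for the fractional part, consider the maps
$$1_Q(x)\sum_k\frac{\lambda_k}q\{q\,x\cdot\xi_k\}\,\xi_k .$$
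Their approximate gradient is $P_01_Q$. As $q\to\infty$, they tend uniformly to zero, and the variations of their jump parts converge weakly* to $|P_0|\mathcal L^n\llcorner Q$.

By repeated approximation with step functions, write $P=\sum_{l\ge1}P_l1_{Q_l}$, with constant $P_l$ and $\sum_l|P_l||Q_l|\le\|P\|_1+\varepsilon/2$. Use the construction above for each term, with $q$ so large that (11) holds for that term with error $2^{-l-1}\varepsilon$. The resulting series converges in the BV norm, and its sum satisfies (11).

**Step 2.** Let $(\varphi_k,P_k)_{k\ge0}$ now denote a dense sequence in $\mathcal T$, extended periodically, whose term with index $0$ is $(0,0)$. Put
$$c_k=\int_Y|P_k|,\qquad I_k(x,A)=\int_Yf(x,A+e(\varphi_k)-P_k)\,dy .$$
By Lemma 10(b) with $t=\rho(x)+\varepsilon/2$, for almost every $x$ there is a first index $k(x)$ with
$$c_{k(x)}\le\rho(x)+\varepsilon,\qquad I_{k(x)}(x,A(x))\le\mathcal Rf(x,A(x),\rho(x))+\varepsilon .$$
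The function $k(\cdot)$ is measurable. Choose $M$ so large that $Z=\{|A|>M\}\cup\{k>M\}$ satisfies $\int_Z(|A|+f(x,0))\le\varepsilon$. Put $A'=A1_{\Omega\setminus Z}$, and redefine $k=0$ on $Z$.

The finitely many functions $I_k(\cdot,A')$, $k\le M$, are integrable. We can therefore change $k(\cdot)$ on a set of small measure so that it is constant on each of finitely many disjoint dyadic cubes in $\Omega$, vanishes elsewhere, and satisfies
$$\int I_{k(x)}(x,A')\le\int\mathcal Rf(x,A,\rho)+C\varepsilon,\qquad\int(c_{k(x)}-\rho)_+\le C\varepsilon .$$
Here $C$ depends only on $|\Omega|$. For large integers $q$, put
$$\phi^q(x)=2^{-q}\varphi_{k(x)}(2^qx),\qquad P^q(x)=P_{k(x)}(2^qx)+A(x)1_Z(x).$$
The maps $\phi^q$ are smooth and tend uniformly to zero. By the Riemann–Lebesgue lemma for dominated Carathéodory functions,
$$\int f(x,A+e(\phi^q)-P^q)\to\int I_{k(x)}(x,A').$$
Likewise, for large $q$ we have $\int\psi|P^q|\le\int\psi\rho+C\varepsilon$ for all $\psi\in\mathcal K$.

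Fix a large $q$, take $\zeta$ from (11) with $P=P^q$, and set $z=\phi^q-\zeta$. Choosing $\varepsilon=1/h$ gives the required sequence. ∎

*Proof of Theorem 1(ii).* If $\int\mathcal Rf(x,e(u),\rho)=\infty$, take $u_h=u$. Otherwise let $u_h=u+z_h$, with $z_h$ given by Lemma 11 for $A=e(u)$. Superlinearity makes $(e(u_h))$ equi-integrable.

We have $\sigma^\delta_{u_h}\le\sigma^\delta_u+|E^jz_h|$, and $\sigma^\delta_u$ is singular. So a subsequence has microcrack density at most $\rho$. Lemma 11 gives the upper bound for the energies. Part (i) and the monotonicity of $\mathcal Rf$ in its last variable give the matching lower bound. ∎

## 7. Proof of Theorem 3

Assume first that $\ell<\infty$. Then $\theta$ is continuous, nondecreasing and subadditive, and
$$\theta(1)\min\{t,1\}\le\theta(t)\le\ell t,\qquad\theta(1)>0.$$

### Lower bound

Let $u_h\to u$ in measure. Passing to a subsequence, we may assume that the energies are bounded and converge, and that $u_h\to u$ almost everywhere. We may also assume that $|e(u_h)|\rightharpoonup b$ in $L^1$, and that
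$$f(e(u_h))\mathcal L^n+\theta(|[u_h]|)\mathcal H\llcorner J_{u_h}\overset{*}{\rightharpoonup}\Lambda .$$
The measures $|e(u_h)|\mathcal L^n+\sigma^1_{u_h}$ are bounded. Passing to the limit in the definition of GBD gives $u\in GBD(\Omega)$.

*Diffuse part.* Let $0<L<\ell$, and choose $\delta>0$ with $\theta(t)\ge Lt$ on $[0,\delta]$. By superlinearity $f_L\ge L|\cdot|-C_L$, so $f_L^\#=L|\cdot|$. Apply Proposition 9 on an open set $V\Subset\Omega$, with $F=f_L$ and $\Gamma_h=V\cap J^\delta_{u_h}$. This gives
$$\int_Vf_L(e(u))\,dx+L|E^cu|(V)\le\Lambda(\overline V).$$
Since $f_L\ge(L/\ell)f_\ell$, letting $L\uparrow\ell$ and using the regularity of measures gives
$$\Lambda\ge f_\ell(e(u))\mathcal L^n+\ell|E^cu| .\tag{12}$$

*Jump part.* We use a choice of directions that goes back to [FPS2]. Given an orthonormal basis $(\xi_k)$ and numbers $c_k>0$ with $\sum c_k^2=1$, put
$$g(a,\nu)=\sum_kc_k\,\theta\big(|a\cdot\xi_k|/c_k\big)\,|\nu\cdot\xi_k|,\qquad a\ne0,\ |\nu|=1 .$$
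By concavity, $\theta(t)\le\alpha+\alpha't$ for some $\alpha,\alpha'\ge0$, with equality at $t=|a|$. The Cauchy–Schwarz inequality then gives $g(a,\nu)\le\theta(|a|)$.

Conversely, choose an eigenbasis of a reflection that maps $a/|a|$ to $\nu$. Then $|a\cdot\xi_k|=|a||\nu\cdot\xi_k|$, and letting $c_k\to|\nu\cdot\xi_k|$ gives $g(a,\nu)\to\theta(|a|)$. By continuity in the parameters, $\theta(|a|)$ is the supremum of a fixed countable family of such functions $g$.

Fix one of them and put $\theta_k(t)=c_k\theta(t/c_k)$. For a one-dimensional SBV function $w$, subadditivity gives, for almost all $s<t$,
$$\theta_k(|w(t)-w(s)|)\le\ell\int_s^t|w'|+\sum_{J_w\cap(s,t)}\theta_k(|[w]|).$$
Apply this to the slices of $u_h$ in direction $\xi_k$, on disjoint intervals around finitely many jump points of the slice of $u$ in $V$. Let $h\to\infty$, shrink the intervals, and then exhaust the jump points. Integrate over the lines using Fatou's lemma and the area formula, and sum over $k$. The result is
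$$\int_{J_u\cap V}g([u],\nu_u)\,d\mathcal H\le\liminf_h\int_{J_{u_h}\cap V}g([u_h],\nu_{u_h})\,d\mathcal H+n\ell\int_Vb\le\Lambda(\overline V)+n\ell\int_Vb .$$
Since $|J_u|=0$, it follows that $\Lambda\ge g([u],\nu_u)\mathcal H\llcorner J_u$. Taking the countable supremum gives $\Lambda\ge\theta(|[u]|)\mathcal H\llcorner J_u$.

This measure and the right side of (12) are mutually singular. Hence $\overline{\mathcal F}(u)\le\Lambda(\Omega)\le\lim_h\mathcal F(u_h)$.

### Upper bound

We first remove the Cantor part.

**Lemma 12.** *For $u\in GBD(\Omega)$ and $\varepsilon>0$ there is $z\in BD(\Omega)$ with $u+z\in GSBD(\Omega)$ and*
$$\|z\|_1\le\varepsilon,\qquad\|e(z)\|_1+|E^jz|(\Omega)\le|E^cu|(\Omega)+\varepsilon .\tag{13}$$

*Proof.* It suffices to obtain (13) together with $|E^c(u+z)|(\Omega)\le\varepsilon$. Indeed, we can then apply this weaker statement to $u+z$ and iterate with summable tolerances. The corrections form an absolutely convergent series in BD. Its sum cancels $E^cu$ and satisfies (13), with $\varepsilon$ replaced by twice the sum of the tolerances.

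Let $m=|E^cu|$ and $\varepsilon<1$. In this proof $C$ may depend on $m(\Omega)$. By mutual singularity, there is an open set $V\subset\Omega$ carrying $m$ with $|Eu|(V\setminus J^1_u)\le m(\Omega)+\varepsilon$.

Apply Lemma 8 in $V$, with $\beta=\mathcal H\llcorner J^1_u$ and $K=K(n,\varepsilon)$. Then apply Theorem 4 in each ball with $\Gamma=J^1_u\cap B_i$. We obtain $D=\bigcup_iB_i$, a map $v\in BD(D)$, and a set $W=\bigcup_i(B_i\setminus\omega_i)\subset V\setminus J^1_u$ such that
$$Ev=Eu\text{ on }W,\qquad|Ev|(D\setminus W)+m(\Omega\setminus W)\le C\varepsilon .$$
Extending the measure $Ev$ by zero, we get $|Ev-E^cu|(\Omega)\le C\varepsilon$.

Choose $\chi\in C_c^\infty(D;[0,1])$ with $|\chi Ev-E^cu|(\Omega)\le C\varepsilon$. Let $v_s$ be the mollification of $v$ at scale $s$, and put $z=\chi(v_s-v)$. Then
$$Ez=\big(\chi\,e(v_s)+\nabla\chi\odot(v_s-v)\big)\mathcal L^n-\chi Ev .$$
For small $s$ we have $\|z\|_1\le\varepsilon$, and the first term has mass at most $m(\Omega)+C\varepsilon$. The second term is within $C\varepsilon$ of $-E^cu$ in total variation. This proves the weaker statement with $C\varepsilon$ in place of $\varepsilon$, which suffices. ∎

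Let $u\in GBD(\Omega)$, and let $w=u+z$ be given by Lemma 12. Since $f_\ell$ and $\theta$ are $\ell$-Lipschitz, (13) gives $\overline{\mathcal F}(w)\le\overline{\mathcal F}(u)+\ell\varepsilon$.

By Lemma 10(a),(b) and monotonicity in $t$,
$$f_\ell(A)=\inf_{t\in\mathbb Q,\ t>0}\big(\mathcal Rf(A,t)+\ell t\big).$$
So there is a measurable $\rho\ge0$ with $\mathcal Rf(e(w),\rho)+\ell\rho\le f_\ell(e(w))+\varepsilon$. In particular $\rho\in L^1$. Take $z_h$ from Lemma 11 with $A=e(w)$. Then $w+z_h\in GSBD(\Omega)$, and
$$\limsup_h\mathcal F(w+z_h)\le\int_\Omega\big(\mathcal Rf(e(w),\rho)+\ell\rho\big)\,dx+\int_{J_w}\theta(|[w]|)\,d\mathcal H\le\overline{\mathcal F}(u)+(\ell+|\Omega|)\varepsilon .$$
A diagonal argument completes the case $\ell<\infty$.

Finally, let $\ell=\infty$. For each $L>0$, apply the result just proved with $\min\{\theta(t),Lt\}$ in place of $\theta$. By Lemma 10(c) and monotone convergence, the resulting envelopes increase to $\mathcal F$ as $L\to\infty$. So $\mathcal F$ is a supremum of lower semicontinuous functionals. ∎
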